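\documentclass[12pt]{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Path}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{{\em Proof. }}{\qed}

\begin{document}
\begin{frontmatter}
\title{Optimal Rohlin Towers for Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many coordinates are needed to build Rohlin towers of height
at least $k$ and error $\eps$ in the bilateral $C^*$-algebra of a mixing shift
of finite type with entropy $\log\lambda.$ Up to an additive constant, the
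number exceeds $\log_\lambda k$ by an amount lying between two absolute
multiples of $1/\eps.$ For tall towers the excess is asymptotic to $\pi/\eps.$
This sharpens a theorem of Holton.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A Rohlin tower for an automorphism of an operator algebra is a family of
orthogonal projections which are permuted cyclically, up to a small error.
Such towers were introduced by Connes (\cite{Co}) for von Neumann algebras and
by Herman and Ocneanu (\cite{HO}) for $C^*$-algebras. In both settings they
yield stability, the approximation of unitaries by coboundaries. Bratteli,
Kishimoto, R\o rdam and St\o rmer used the CAR algebra to construct towers for
the noncommutative $2$-shift (\cite{BKRS}), and Kishimoto treated all full
shifts (\cite{Ki}). Holton proved in \cite[Theorem~6.1]{Ho} that the shift
automorphism $\alpha_T$ of the bilateral algebra $A_T$ has the Rohlin property
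for every primitive matrix $T\ne(1).$ Later work has enlarged the class of
algebras (\cite{Ma}) or bounded the Rokhlin dimension (\cite{Li,Va}), in
particular for the algebras of Smale spaces (\cite{DS}). To our knowledge none
of it determines how large a part of the algebra the towers must occupy, even
for a full shift.

For $A_T$ this question has a precise form. Let $N_T(k,\eps)$ be the least
number of consecutive coordinates which support a partition of unity into
towers of height at least $k,$ with error at most $\eps$ in norm. Holton's
theorem shows that this number is finite. Our main result,
Theorem~\ref{main}, is that for all $k\ge2$ and $0<\eps<1,$
\[
\frac{\pi}{2\eps}-c\ \le\ N_T(k,\eps)-\log_\lambda k\ \le\ \frac{C}{\eps}+c,
\]
where $\lambda$ is the Perron eigenvalue of $T,$ the constant $C$ is absolute,
and $c$ depends only on $T.$ For tall towers we also find the exact constant:
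\[
N_T(k,\eps)=\log_\lambda k+\frac{\pi+o(1)}{\eps}
\qquad\text{as }\eps\to0\text{ and }\eps\log k\to\infty.
\]
Moreover, any list of heights which occurs at all occurs on $n$ coordinates
with error $O(1/n),$ and this rate is best possible (Theorem~\ref{heights}).
The proofs do not use the earlier Rohlin theorems.

Section~\ref{sec-def} fixes notation. In Section~\ref{sec-two} we construct,
on $O(n)$ coordinates, two stacks of height $n,$ one exact and one with error
$1/n,$ whose total sum is bounded below by an absolute constant. The first
comes from the random minimizers of \cite{RHHMY,SWA}. The second is a rotation
of the first, generated by a slowly varying average of translates. Such
averages are familiar from the fermionic construction in \cite{BKRS}. We
replace the fermion by a Gaussian random matrix, and control the average with
a theorem of Bandeira, Boedihardjo and van Handel (\cite{BBH}).

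In Section~\ref{sec-stab} we reverse the usual order of deduction. The two
stacks give stability at the optimal rate, by an iteration, and stability then
gives towers. The lower bounds are proved in Section~\ref{sec-low}, where the
constant $\pi$ comes from an inequality of Fej\'er. Section~\ref{sec-main}
contains the construction attaining this constant and the proofs of the main
theorems.

\section{Definitions and basic lemmas}\label{sec-def}

Fix a primitive nonnegative integral $r\times r$ matrix $T\neq(1),$ and an
integer $g\ge1$ such that $T^g$ has positive entries. Let $\lambda>1$ be the
Perron eigenvalue, with positive right and left eigenvectors
$\mathbf v,\mathbf w$ satisfying $\mathbf{wv}=1.$ Then
$\lambda^{-n}T^n\to\mathbf{vw}.$ We write $(X_T,\sigma)$ for the shift on
bi-infinite paths in the graph of $T,$ with $(\sigma x)_i=x_{i+1}.$ The measure
of maximal entropy $\mu$ gives mass $\lambda^{-n}\mathbf w_i\mathbf v_j$ to the
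cylinder of a path of length $n$ from $i$ to $j.$

\noindent{\bf Notation. }The letter $C$ denotes a positive absolute constant,
and $c$ a positive constant depending only on $T.$ Both may change from line to
line. Intervals of coordinates are finite intervals of $\ints,$ and $|I|$ is
the number of points in $I.$

We recall the bilateral algebra from \cite[\S4]{Ho}. Let $\Path_I$ be the set
of paths $(x_i)_{i\in I}.$ The algebra $H^I$ acts on $\ell^2(\Path_I)$ and is
spanned by the matrix units $E_{x,y}$ for which $x$ and $y$ have the same
initial vertex and the same terminal vertex. Thus
$H^I\cong\bigoplus_{i,j}M_{T^{|I|}(i,j)}.$ For $I\subset J$ we embed $H^I$ in
$H^J$ by $E_{x,y}\mapsto\sum E_{zxz',zyz'},$ summing over all extensions to
$J.$ The inductive limit is $A=A_T.$ The automorphism $\alpha=\alpha_T$
translates $H^I$ onto $H^{I-1}.$ The diagonal matrices generate a copy of
$C(X_T),$ on which $\alpha(\chi_U)=\chi_{\sigma U}.$ Integrating the diagonal
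against $\mu$ gives an $\alpha$-invariant trace $\tau.$ The algebras $H^I$ and
$H^J$ commute when $I$ and $J$ are disjoint.

The {\em rank matrix} $[e]_I$ of a projection $e\in H^I$ is the $r\times r$
matrix of its ranks in the summands of $H^I.$ We have
\[
[1]_I=T^{|I|},\qquad[\alpha(e)]_{I-1}=[e]_I,\qquad
\tau(e)=\lambda^{-|I|}\mathbf w[e]_I\mathbf v.
\]
If $J$ immediately follows $I$ and $e'\in H^J$ is a projection, then
\begin{equation}\label{eq-rank}
[ee']_{I\cup J}=[e]_I[e']_J.
\end{equation}
In particular, adding $s$ coordinates on the left and $t$ on the right changes
$[e]_I$ to $T^s[e]_IT^t.$ A decomposition $[e]_I=\sum k_iY_i,$ with the $Y_i$
nonzero nonnegative integral matrices, gives a unital embedding of
$\bigoplus M_{k_i}$ in $eH^Ie$ whose minimal projections have rank matrices
$Y_i.$ This embedding is unique up to a unitary of $eH^Ie.$

\begin{definition}
A Rohlin partition with heights $k_1,\dots,k_s$ is a family of nonzero
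projections $e_{i,j}\in A,$ $1\le i\le s,$ $j\in\ints/k_i\ints,$ with sum $1.$
Its error is $\max_{i,j}\|\alpha(e_{i,j})-e_{i,j+1}\|.$ We write $N_T(k,\eps)$
for the least $n$ such that $H^{[1,n]}$ contains a Rohlin partition with all
heights at least $k$ and error at most $\eps.$
\end{definition}

The Rohlin property (\cite[Definition~2.1]{Ho}) asks, for each $k,$ for a list
of heights at least $k$ which is realized by Rohlin partitions having
arbitrarily small error and almost commuting with any given finite set. The
last requirement can always be met by applying a large power of $\alpha.$ As in
\cite{Ho}, a {\em stack} is a family of orthogonal projections $p_1,\dots,p_n$
with $\alpha(p_j)=p_{j+1}$ for $j<n.$

For unitaries in $H^I$ we use the geodesic distance
$d(u,v)=2\arcsin(\|u-v\|/2).$ It is a bi-invariant metric, and $d(u,1)\le\pi$
is the least norm of a self-adjoint $h\in H^I$ with $u=e^{ih}.$ For
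self-adjoint $h,h'$ and a projection $p,$
\begin{equation}\label{eq-metric}
d(e^{ih},e^{ih'})\le\|h-h'\|,\qquad \|upu^*-p\|\le d(u,1).
\end{equation}
The second inequality holds because $\|[h,p]\|=\|[h,p-\frac12]\|\le\|h\|.$

\begin{lemma}\label{lem-arith}
There is a constant $c$ such that the following hold for all $k\ge1,$ with
matrices $Y_i\in\ints[T]$ having strictly positive entries.
\begin{enumerate}
\item If $\ell\ge\log_\lambda k+c$ then $T^\ell=\sum_{i=0}^rk_iY_i$ for some
integers $k\le k_i<2k.$
\item If $\ell\ge2\log_\lambda k+c$ then $T^\ell=kY_0+(k+1)Y_1.$
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell\ge g$ the Cayley--Hamilton theorem gives integers $n_i$ with
$T^\ell=\sum_{i=1}^rn_iT^{g+i-1}.$ Choose $k_i\equiv n_i \pmod k$ with
$k\le k_i<2k,$ and put $S=\sum_{i=1}^rk_iT^{g+i-1}.$ Then
$T^\ell-S\in k\ints[T].$ The entries of $S$ are positive and at most $ck,$
while those of $T^\ell$ are at least $\lambda^\ell/c.$ For (1) take $k_0=k,$
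$Y_0=(T^\ell-S)/k$ and $Y_i=T^{g+i-1}$ for $i\ge1.$ For (2) take $Y_1=S$ and
$Y_0=(T^\ell-(k+1)S)/k.$
\end{proof}

\section{Two stacks in general position}\label{sec-two}

\begin{theorem}\label{two}
There is an absolute constant $\delta\in(0,1)$ with the following property.
For all $n\ge n_0(T),$ the algebra $H^{[1,109n]}$ contains a stack
$p_1,\dots,p_n$ and a unitary $u$ such that, with $a=\sum_jp_j,$
\[
d(\alpha(u),u)\le1/n\qquad\text{and}\qquad a+uau^*\ge\delta.
\]
\end{theorem}

We first find a stack which covers most of $X_T.$

\begin{lemma}\label{lem-stack}
For all large $n$ there is a stack $p_1,\dots,p_n$ of diagonal projections in
$H^{[-n,102n]}$ with $\tau(1-\sum_jp_j)\le1/20.$
\end{lemma}
\begin{proof}
For $x\in X_T$ write $x^{(i)}=x_ix_{i+1}\dots x_{i+n-1}.$ Given a linear order
on the paths of length $n,$ let $\psi(x)$ be the first index at which the
minimum of $x^{(i)},$ $0\le i<100n,$ is attained. Put
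\[
U=\{x:\psi(x)\equiv0\ (\mathrm{mod}\ n),\quad
\psi(\sigma^jx)=\psi(x)-j\text{ for }1\le j\le n\}.
\]
For $1\le j\le n$ we have $\psi\equiv-j\pmod n$ on $\sigma^jU.$ So the
projections $p_j=\chi_{\sigma^jU}$ form a stack, and they lie in
$H^{[-n,102n]}.$

Call $x$ good if the words $x^{(i)},$ $-n\le i<101n,$ are distinct and the
least of them has index $i_0$ with $n\le i_0<99n.$ In that case
$\psi(\sigma^jx)=i_0-j$ for $|j|\le n.$ Taking $1\le j\le n$ with $n$ dividing
$i_0+j,$ we get $\sigma^{-j}x\in U.$ Hence the stack covers all good points.

If $i<i'$ and $x^{(i)}=x^{(i')},$ the path $x_i\dots x_{i'+n-1}$ is determined
by its first $i'-i$ edges. This event therefore has measure at most
$c\lambda^{-n}.$ If the $102n$ words are distinct and the order is chosen
uniformly at random, then $x$ fails to be good with probability $4/102.$ So for
some order the points which are not good have measure at most
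$4/102+cn^2\lambda^{-n}.$
\end{proof}

We next quote the result on random matrices. Let $A_0,A_1,\dots$ be finitely
many self-adjoint $\nu\times\nu$ matrices, $\nu\ge2.$ Let $\gamma_m$ be
independent standard real Gaussian variables, and let $l_m$ be the creation
operators on the full Fock space, so that $l_m^*l_{m'}=\delta_{m,m'}.$ Put
\[
Z=A_0+\sum_{m\ge1}\gamma_mA_m,\qquad
Z_{\rm free}=A_0\otimes1+\sum_{m\ge1}A_m\otimes(l_m+l_m^*),
\]
\[
s(Z)^2=\|\Ex(Z-A_0)^2\|,\qquad
v(Z)^2=\sup_{\Tr(M^*M)\le1}\Ex\,|\Tr((Z-A_0)M)|^2.
\]
The following is \cite[Theorem~2.1]{BBH} with $t=2,$ combined with the
inequality $\sigma_*\le v$ recorded just before it.

\begin{theorem}[Bandeira, Boedihardjo, van Handel]\label{bbh}
With probability at least $1-e^{-4},$ every point of $\spec(Z)$ lies within
\[
C\left(v(Z)^{1/2}s(Z)^{1/2}(\log\nu)^{3/4}+v(Z)\right)
\]
of $\spec(Z_{\rm free}).$
\end{theorem}

For any matrices $B_m$ we have
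\begin{equation}\label{eq-fock}
\Big(\sum B_m\otimes l_m\Big)^*\Big(\sum B_m\otimes l_m\Big)
=\sum B_m^*B_m\otimes1.
\end{equation}
In particular $\|Z_{\rm free}\|\le2s(Z)$ when $A_0=0.$

\noindent{\em Proof of Theorem~\ref{two}. }
Take the stack of Lemma~\ref{lem-stack} and put $b=1-a.$ Set
\[
J=[-n,102n],\qquad I=[-2n,104n],\qquad \tilde I=[-4n,104n].
\]
We work in $H^{\tilde I}$ and translate at the end. This algebra acts on a
space of dimension $\nu$ with $\log\nu\le cn.$ The symbol $o(1)$ refers to
$n\to\infty.$

For $x\in\Path_I$ let $D(x)\ge\lambda^{|I|}/c$ be the size of the summand of
$H^I$ containing $E_{x,x}.$ Let $G=\sum G_{x,y}E_{x,y}\in H^I$ consist of
independent GUE matrices, one in each summand, normalized so that
\[
\Ex\,G_{x,y}\overline{G_{x',y'}}=\delta_{x,x'}\delta_{y,y'}/D(x).
\]
Put $f_j=\sqrt{2/(n+1)}\,\sin(\pi j/(n+1))$ for $0\le j\le n+1,$ and
\[
X=\sum_{j=1}^nf_j\alpha^j(G),\qquad X'=\frac n\pi(\alpha(X)-X).
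\]
We have $\sum f_j^2=1$ and $\sum(f_j-f_{j-1})^2\le(\pi/n)^2.$ So $X$ and $X'$
are both combinations of $\alpha(G),\dots,\alpha^{n+1}(G)$ with coefficient
vectors of Euclidean norm at most $1.$

{\em Step 1: covariances.} The operators $\alpha^j(E_{x,y})$ on
$\ell^2(\Path_{\tilde I}),$ for fixed $j,$ are orthogonal in the
Hilbert--Schmidt inner product and have squared norm at most $c\lambda^{2n}.$
Hence $v(\alpha^j(G))^2\le c\lambda^{2n-|I|}.$ Since $v$ is subadditive,
$v(X)$ and $v(X')$ are exponentially small in $n.$

Let $z\in H^{\tilde I}$ be a diagonal projection. Then
\begin{equation}\label{eq-cov}
\Ex\,\alpha^j(G)z\alpha^{j'}(G)
=\sum_{x,y}D(x)^{-1}\alpha^j(E_{x,y})\,z\,\alpha^{j'}(E_{y,x}).
\end{equation}
Suppose $j\ne j',$ and suppose that the term indexed by $x,y$ does not
annihilate the basis vector $\xi\in\Path_{\tilde I}.$ Then $\xi$ reads $x$ on
$I-j',$ and the path $\xi'=\alpha^{j'}(E_{y,x})\xi$ reads $y$ on both $I-j$ and
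$I-j'.$ Thus $\xi'$ has period $|j-j'|$ on the union of these intervals. It
agrees with $\xi$ on the $|j-j'|$ consecutive coordinates of
$(I-j)\setminus(I-j'),$ so $\xi$ determines $y$ as well as $x.$ Each column of
(\ref{eq-cov}) therefore has at most one nonzero entry, of size at most
$c\lambda^{-|I|}.$ By taking adjoints the same holds for rows. So
(\ref{eq-cov}) has norm at most $c\lambda^{-|I|}$ when $j\neq j'.$

If $j=j'$ and $z\in H^{I-j},$ then (\ref{eq-cov}) is the central element of
$H^{I-j}$ given by the normalized traces of $z$ in the summands. For $z=1$ this
is $1.$ For $z=b$ and $1\le j\le n,$ these traces are the entrywise ratios of
$T^t[b]_JT^{t'}$ to $T^{|I|},$ where $t,t'\ge n$ and $t+|J|+t'=|I|.$ They equal
$(1+o(1))\tau(b),$ uniformly in $j.$ Summing over $j,j'$ gives, with errors in
norm,
\begin{equation}\label{eq-second}
\Ex X^2=1+o(1),\qquad \Ex X'^2\le1+o(1),\qquad \Ex XbX\le\tfrac1{20}+o(1).
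\end{equation}

{\em Step 2: the free model.} Write $X=\sum\gamma_mA_m$ and consider
\[
Y=a+aXb+bXa,\qquad S=\sum aA_mb\otimes(l_m+l_m^*).
\]
By (\ref{eq-fock}) and (\ref{eq-second}), the operator
$\sum aA_mb\otimes l_m$ is bounded below by $\sqrt{19/20}-o(1)$ on the range of
$b\otimes1,$ while $\sum aA_mb\otimes l_m^*$ has norm at most
$\sqrt{1/20}+o(1).$ For large $n$ it follows that
$S^*S\ge\frac12(b\otimes1).$ With respect to $1=a+b,$
\[
Y_{\rm free}=\begin{pmatrix}1&S\\S^*&0\end{pmatrix}.
\]
Taking a Schur complement, a real number $t\neq1$ lies in the spectrum of such
a matrix exactly when $t^2-t\in\spec(S^*S),$ computed in the lower corner.
Thus $Y_{\rm free}$ has no spectrum in $(-\frac13,1).$

{\em Step 3: the unitary.} We have $s(Y)\le s(X)$ and $v(Y)\le2v(X).$ So the
distances in Theorem~\ref{bbh} are $o(1)$ for each of $X,X',Y.$ Since
$3e^{-4}<1,$ for large $n$ we can fix a value of $G$ for which
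\[
\|X\|\le3,\qquad\|X'\|\le3,\qquad\spec(Y)\cap[-\tfrac14,0]=\emptyset.
\]
The same Schur complement shows that $bXaXb$ has no spectrum in
$[0,\frac5{16}]$ on the range of $b.$ Hence $\|aX\xi\|\ge\frac12$ for every
unit vector $\xi$ in that range.

Let $u=e^{iX/18}.$ By (\ref{eq-metric}), $d(\alpha(u),u)\le3\pi/(18n)\le1/n.$
Also $\|u-1-iX/18\|\le\frac1{72},$ so for $\xi$ as above
$\|au\xi\|\ge\frac1{36}-\frac1{72}=\frac1{72}.$ Thus $\|bub\|\le1-\delta$ with
$\delta=1/(2\cdot72^2).$ The inequality $\|p+q\|\le1+\|pq\|$ for projections
gives $b+ubu^*\le2-\delta,$ that is, $a+uau^*\ge\delta.$
\qed

\section{Quantitative stability}\label{sec-stab}

\begin{theorem}\label{stab}
Let $w\in H^I$ be a unitary and let $\eps>0.$ There are an interval
$I'\supset I$ with $|I'|\le|I|+C/\eps+c$ and a unitary $v\in H^{I'}$ such that
$d(v^*w\alpha(v),1)\le\eps.$ The constants do not depend on $I$ or $w.$
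\end{theorem}

The first lemma is the standard calculation behind stability (see
\cite{Co,HO}), carried out for a stack whose sum need not be $1.$

\begin{lemma}\label{lem-cob}
Let $w\in H^I$ be a unitary and put $I^+=I+[-n,n].$ Let $p_1,\dots,p_n$ be a
stack commuting with $H^{I^+},$ with sum $a.$ There is a unitary $v$ in the
algebra generated by $H^{I^+}$ and the $p_j$ such that
\[
d\big(v^*w\alpha(v),\,(1-a)w+a\big)\le\frac\pi n,\qquad
d\big(v\alpha(v)^*,\,aw+1-a\big)\le\frac\pi n.
\]
\end{lemma}
\begin{proof}
Put $w_0=1$ and $w_j=w\alpha(w)\cdots\alpha^{j-1}(w).$ Choose a unitary
$y\in H^{I+[1,n]}$ with $y^n=\alpha^{-n}(w_n^*)$ and $d(y,1)\le\pi/n.$ The
unitaries $v_j=w_j\alpha^j(y^j),$ $0\le j\le n,$ and their images under
$\alpha$ lie in $H^{I^+}.$ They satisfy
\[
v_0=v_n=1,\qquad v_j^*w\alpha(v_{j-1})=\alpha^j(y^*).
\]
Let $v=1-a+\sum_{j=1}^np_jv_j.$ Because $v_0=v_n=1,$ we have
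$\alpha(v)=1-a+\sum_{j=1}^np_j\alpha(v_{j-1}).$ Both estimates follow by
restricting to $1-a$ and to each $p_j.$
\end{proof}

\begin{lemma}\label{lem-contract}
Let $w\in H^I$ be a unitary and let $n\ge n_0(T).$ There are an interval
$I'\supset I$ with $|I'|\le|I|+112n$ and a unitary $v,$ with
$v,\alpha(v)\in H^{I'},$ such that
\[
d(v^*w\alpha(v),1)\le(1-\delta/2)\,d(w,1)+8/n.
\]
\end{lemma}
\begin{proof}
Write $w=e^{ih}$ with $h\in H^I$ and $\|h\|=d(w,1).$ Translate the stack and
the unitary $u$ of Theorem~\ref{two} to the $109n$ coordinates just to the
right of $I^+.$ Applying Lemma~\ref{lem-cob} to $e^{ih}$ and to $e^{ih/2}$
gives unitaries $v'$ and $v''$ with
\[
d\big(v'^*w\alpha(v'),e^{ih(1-a)}\big)\le\pi/n,\qquad
d\big(v''\alpha(v'')^*,e^{iha/2}\big)\le\pi/n.
\]
Put $v=v'uv''.$ Since $u$ commutes with $h,$
\begin{align*}
d(v^*w\alpha(v),1)
&=d\big(v'^*w\alpha(v'),\,uv''\alpha(v'')^*\alpha(u)^*\big)\\
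&\le d\big(e^{ih(1-a)},e^{ihuau^*/2}\big)+(2\pi+1)/n\\
&\le\|h\|\,\big\|1-a-\tfrac12uau^*\big\|+8/n.
\end{align*}
Finally $\delta/2\le a+\frac12uau^*\le3/2,$ so the last norm is at most
$1-\delta/2.$
\end{proof}

\noindent{\em Proof of Theorem~\ref{stab}. }
Let $\theta_i=\pi(1-\delta/4)^i$ and
$n_i=\max\{n_0(T),\lceil32/(\delta\theta_i)\rceil\}$ for $i\geq0.$ With
$n=n_i,$ Lemma~\ref{lem-contract} replaces a unitary within $\theta_i$ of $1$
by one within $\theta_{i+1}$ of $1.$ Start from $w,$ repeat until
$\theta_i\le\eps,$ and let $v$ be the product of the unitaries used. The number
of coordinates added is at most $112\sum_{\theta_i>\eps}n_i.$ The terms equal
to $n_0(T)$ contribute at most $c.$ The others are bounded by the terms of a
geometric series with sum at most $C/\eps.$
\qed

\begin{proposition}\label{prop-straight}
Let $(e_{i,j})$ be a Rohlin partition in $H^I$ such that
$[e_{i,j}]_I\,T=T\,[e_{i,j+1}]_I$ for all $i,j,$ and let $\eps>0.$ There are an
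interval $I'\supset I$ with $|I'|\le|I|+C/\eps+c$ and unitaries
$u,v\in H^{I'}$ such that $d(u,1)\le\eps$ and
\[
(\Ad u\circ\alpha)(v^*e_{i,j}v)=v^*e_{i,j+1}v.
\]
In particular $(v^*e_{i,j}v)$ has error at most $\eps.$
\end{proposition}
\begin{proof}
By (\ref{eq-rank}), $\alpha(e_{i,j})$ and $e_{i,j+1}$ have the same rank matrix
on $I\cup(I-1).$ So there is a unitary $w\in H^{I\cup(I-1)}$ with
$w\alpha(e_{i,j})w^*=e_{i,j+1}$ for all $i,j.$ Take $v$ from
Theorem~\ref{stab} and put $u=v^*w\alpha(v),$ which requires one more
coordinate. The last assertion follows from (\ref{eq-metric}).
\end{proof}

\section{Lower bounds}\label{sec-low}

In this section $(e_j)$ is one tower of a Rohlin partition in $H^{[1,n]}$ with
error at most $\eps<1.$ We assume that its height is at least $k\ge2,$ and
index it periodically by $\ints.$ The projections
\[
p_s=\alpha^{-s}(e_s)\in H^{[s+1,s+n]}
\]
satisfy $\|p_s-p_{s+1}\|\le\eps.$ In particular they have a common trace $t,$
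and $0<t\le1/k.$ We shall twice use the inequality
$1/\theta\ge1/\sin\theta-1,$ valid for $0<\theta\le\pi/2.$

\begin{lemma}\label{lem-half}
We have $n\ge\pi/(2\eps)-c.$
\end{lemma}
\begin{proof}
By (\ref{eq-rank}) and the positivity of $T^g,$ the projection $p_0(1-p_{n+g})$
is nonzero. Let $\xi_0$ be a unit vector in its range, and put
$\xi_{s+1}=p_{s+1}\xi_s/\|p_{s+1}\xi_s\|.$ Consecutive vectors make an angle of
at most $\arcsin\eps,$ and $\xi_{n+g}\perp\xi_0.$ Hence
$(n+g)\arcsin\eps\ge\pi/2.$
\end{proof}

Projections of small trace become nearly orthogonal before their supports are
disjoint.

\begin{lemma}\label{lem-overlap}
There is $c_1=c_1(T)\ge1$ such that for $s\ge0$ and all projections
$p\in H^{[1,n]},$ $p'\in H^{[s+1,s+n]},$
\[
\tau(pp')\le c_1\lambda^{\max\{n-s,0\}}\tau(p)\tau(p').
\]
\end{lemma}
\begin{proof}
On positive elements of $H^I,$ the trace $\tau$ is within a factor $c$ of
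$\lambda^{-|I|}\Tr,$ where $\Tr$ is taken on $\ell^2(\Path_I).$ Compute
$\Tr p$ and $\Tr p'$ on their own intervals, and $\Tr(pp')=\Tr(pp'p)$ on
$[1,s+n].$ If $s\ge n,$ then (\ref{eq-rank}) gives
$\Tr(pp')\le c\lambda^{s-n}\Tr p\,\Tr p'.$

If $s<n,$ define matrices indexed by the paths on the overlap $[s+1,n]$ by
\[
\bar p(y,y')=\sum_xp(xy,xy'),\qquad \bar p'(y,y')=\sum_zp'(yz,y'z),
\]
where entries at words which are not paths are zero. These matrices are
positive, with traces $\Tr p$ and $\Tr p'.$ So
$\Tr(pp')=\Tr(\bar p\bar p')\le\Tr p\,\Tr p'.$ In both cases the result follows
on passing back to $\tau.$
\end{proof}

We need Fej\'er's inequality (\cite{Fe}): if the trigonometric polynomial
$\sum_{|j|<m}a_je^{ij\theta}$ is nonnegative, then
$|a_1|\le a_0\cos(\pi/(m+1)).$

\begin{proposition}\label{prop-low}
For $0<\eta\le1/4$ there is a constant $c(T,\eta)$ such that, for all
$k\ge c(T,\eta)$ and $0<\eps<1,$
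\[
N_T(k,\eps)\ge\log_\lambda k+\frac{\pi-12\eta}{\eps}-c(T,\eta).
\]
\end{proposition}
\begin{proof}
Counting dimensions gives $k\le c\lambda^n,$ which settles the case
$\eps>\eta.$ Assume $\eps\le\eta,$ and put $q=\lfloor\eta/\eps\rfloor,$
$R=\lceil\eta^{-3}\rceil$ and $P_s=p_{qs}.$ Then $\|P_s-P_{s+1}\|\le\eta.$
Assume $k\ge c_1R^4,$ let $\ell\ge0$ be the largest integer with
$c_1R^4\lambda^\ell\le k,$ and put $m=\lceil(n-\ell)/q\rceil.$ By
Lemma~\ref{lem-overlap},
\[
\tau(P_sP_{s'})\le c_1\lambda^\ell t^2\le tR^{-4}
\qquad\text{if }|s-s'|\ge m.
\]

Define partial isometries $v_s,$ with $v_s^*v_s=P_0$ and $v_sv_s^*\le P_s,$ by
\[
v_0=P_0,\qquad v_{s+1}=P_{s+1}v_s(v_s^*P_{s+1}v_s)^{-1/2}.
\]
The inverse is taken in $P_0AP_0,$ where
$v_s^*P_{s+1}v_s\ge(1-\eta^2)P_0.$ The matrix
$\Gamma(s,s')=\tau(v_s^*v_{s'})/t,$ $0\le s,s'<R,$ is positive and has unit
diagonal. Since $v_s^*v_{s+1}=(v_s^*P_{s+1}v_s)^{1/2},$ we have
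$\Gamma(s,s+1)\ge\sqrt{1-\eta^2}.$ For $|s-s'|\ge m,$ the Cauchy--Schwarz
inequality gives
\[
|\Gamma(s,s')|=t^{-1}|\tau(v_{s'}v_s^*\,P_sP_{s'})|
\le t^{-1/2}\tau(P_sP_{s'})^{1/2}\le R^{-2}.
\]
In particular $m\ge2.$

Replace the entries with $|s-s'|\ge m$ by zero. This changes $\Gamma$ by at
most $1/R$ in norm, so adding $1/R$ to the diagonal yields a positive matrix
$\Gamma'.$ Apply Fej\'er's inequality to
$\sum_{s,s'}\Gamma'(s,s')e^{i(s'-s)\theta}$ to get
\[
(R-1)\sqrt{1-\eta^2}\le(R+1)\cos\frac{\pi}{m+1}.
\]
Hence $\sin^2(\pi/(m+1))\le\eta^2+4\eta^3\le\eta^2(1+2\eta)^2.$ It follows that
$(m+1)/\pi\ge1/\eta-3,$ and so $m-1\ge\pi/\eta-12>0.$ Therefore
\[
n-\ell\ge q(m-1)\ge\left(\frac\eta\eps-1\right)\left(\frac\pi\eta-12\right)
\ge\frac{\pi-12\eta}{\eps}-\frac\pi\eta.
\]
Since $\ell\ge\log_\lambda k-\log_\lambda(c_1R^4)-1,$ the proof is complete.
\end{proof}

\section{Optimal Rohlin towers for $\alpha_T$}\label{sec-main}

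\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every
primitive matrix $T\neq(1).$
\begin{enumerate}
\item There is $c=c(T)$ such that for all $k\ge2$ and $0<\eps<1,$
\[
\log_\lambda k+\frac{\pi}{2\eps}-c\ \le\ N_T(k,\eps)\ \le\
\log_\lambda k+\frac C\eps+c.
\]
The upper bound is achieved by $r+1$ towers whose heights lie in $[k,2k)$ and
do not depend on $\eps.$
\item As $\eps\to0$ and $\eps\log k\to\infty,$
\[
\eps\,\big(N_T(k,\eps)-\log_\lambda k\big)\longrightarrow\pi.
\]
\end{enumerate}
\end{theorem}

Part (1) contains Holton's theorem. For part (2) we need a second construction.
It moves a large finite-dimensional algebra along the line by repeatedly
exchanging its leftmost $m$ coordinates with $m$ new ones on the right. This
costs $2m$ extra coordinates. An exchange has order two, so up to a scalar it
is at distance $\pi/2$ from the identity, and spreading it over $m$ steps gives
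error $\pi/(2m).$

\begin{lemma}\label{lem-inv}
Let $\Phi:B\to H$ be a unital homomorphism of finite-dimensional
$C^*$-algebras, and let $\vartheta$ be an automorphism of $B$ with
$\vartheta^2=\mathrm{id}.$ If $\Phi\circ\vartheta=\Ad V\circ\Phi$ for a unitary
$V\in H,$ then $\Phi\circ\vartheta=\Ad J\circ\Phi$ for a self-adjoint unitary
$J\in H.$
\end{lemma}
\begin{proof}
Let $z$ be a minimal central projection of $B.$ If $\vartheta(z)=z,$ then
$\vartheta$ is implemented on $zB$ by a unitary with scalar square, hence by a
self-adjoint unitary $y\in zB.$ Take $J=\Phi(y)$ on $\Phi(z).$ For each pair
$\{z,\vartheta(z)\}$ of distinct projections, take $J=V\Phi(z)+\Phi(z)V^*$ on
$\Phi(z+\vartheta(z)).$
\end{proof}

\begin{lemma}\label{lem-sharp}
There is $c_0=c_0(T)$ with the following property. Let $K\ge1$ and $m\ge c_0$
be integers, and put $M=Km$ and $\ell=\lceil2\log_\lambda M+c_0\rceil.$ For
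every integer $L\ge\ell+CM+c_0$ there is a Rohlin partition on $L+2M+2m+2$
coordinates with error at most $\frac{\pi}{2m}(1+\frac5K)$ and all heights at
least
\[
\lambda^{L+2M-\ell-(2K+1)c_0}.
\]
\end{lemma}
\begin{proof}
{\em Step 1: two auxiliary towers.} By Lemma~\ref{lem-arith}(2) write
$T^\ell=MY_0+(M+1)Y_1.$ Take a Rohlin partition on $\ell$ coordinates with
heights $M,M+1$ and rank matrices $Y_0,Y_1,$ and apply
Proposition~\ref{prop-straight} with $\eps=1/M.$ The assumption on $L$ lets us
place the result in $[M+2,L].$ We obtain a unitary $u$ with $d(u,1)\le1/M$ and
a Rohlin partition $f_{i,j},$ $i=0,1,$ $j\in\ints/(M+i)\ints,$ all in
$H^{[M+2,L]},$ such that $\beta=\Ad u\circ\alpha$ satisfies
\[
\beta(f_{i,j})=f_{i,j+1},\qquad[f_{i,j}]_{[1,L]}=Y_iT^{L-\ell}.
\]
For $0\le j\le M+1$ we have
\begin{equation}\label{eq-beta}
\beta^j=\Ad u_j\circ\alpha^j,\qquad
u_j=u\alpha(u)\cdots\alpha^{j-1}(u)\in H^{[1,L]}.
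\end{equation}
We refine the two towers separately. Fix one of them, and write
$q\in\{M,M+1\}$ for its height and $f$ for its base.

{\em Step 2: a large subalgebra of $fAf.$} Apply Lemma~\ref{lem-arith}(1) to
$T^m$ and to $T^{L-\ell}.$ If $c_0$ is large enough, this gives
finite-dimensional algebras $D$ and $D',$ whose simple summands have sizes at
least $\lambda^{m-c_0}$ and $\lambda^{L-\ell-c_0}$ respectively, and unital
embeddings
\[
D\to H^{[1,m]},\qquad\zeta:D'\to fH^{[1,L]}f.
\]
Under both embeddings the minimal projections have rank matrices in $\ints[T]$
with positive entries. Let $\kappa_s:D^{\otimes K}\to H^{[s+1,s+M]}$ place $K$
translates of the first embedding side by side. Put
$B=D^{\otimes K}\otimes D'\otimes D^{\otimes K}$ and
\[
\varphi_0(x\otimes y\otimes z)=\kappa_{-q}(x)\,\zeta(y)\,\kappa_L(z).
\]
The three factors have disjoint supports. By (\ref{eq-rank}), $\varphi_0$ is an
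embedding, and $\varphi_0(1)=f.$ Every simple summand of $B$ has size at least
$\lambda^{L+2M-\ell-(2K+1)c_0}.$

{\em Step 3: the exchanges.} For integers $0\le t\le K,$ define $\varphi_t$
like $\varphi_0,$ but with the first $t$ copies of $D$ moved $L+2q$ coordinates
to the right. Thus
\[
\varphi_K(x\otimes y\otimes z)=\zeta(y)\,\kappa_L(z)\,\kappa_{L+q}(x).
\]
For $t<K,$ both $\varphi_t$ and $\varphi_{t+1}$ take values in $fH^{W_t}f,$
where
\[
W_t=[tm-q+1,\ L+q+(t+1)m]\supset[1,L+q].
\]
Extend $\varphi_t$ to $\Phi:B\otimes D\to fH^{W_t}f$ by placing the new copy of
$D$ on the last $m$ coordinates of $W_t.$ Let $\vartheta$ exchange this copy
with the $(t+1)$st. By (\ref{eq-rank}), the image under $\Phi$ of a tensor
product of minimal projections has as its rank matrix the product of the rank
matrices of the factors and a fixed power of $T.$ These matrices commute, so
$\Phi$ and $\Phi\circ\vartheta$ are unitarily equivalent. Lemma~\ref{lem-inv}
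gives a self-adjoint unitary $J_t$ of $fH^{W_t}f$ with
$\Ad J_t\circ\varphi_t=\varphi_{t+1}.$ We can therefore interpolate by
\[
\varphi_s=\Ad e^{i\pi(s-t)J_t/2}\circ\varphi_t,\qquad t\le s\le t+1.
\]

{\em Step 4: closing the cycles.} By (\ref{eq-beta}) and $\beta^q(f)=f,$ the
maps
\[
y\otimes z\mapsto\zeta(y)\kappa_L(z),\qquad
y\otimes z\mapsto\beta^{-q}\big(\kappa_{-q}(z)\zeta(y)\big)
\]
are unital embeddings of $D'\otimes D^{\otimes K}$ in $fH^{[1,L+q]}f.$ Their
rank matrices agree, again because $\ints[T]$ is commutative. So $\Ad e^{ih}$
carries the first to the second for some self-adjoint $h\in fH^{[1,L+q]}f$ with
$\|h\|\le\pi.$ Moreover $h$ commutes with the range of $\kappa_{L+q},$ and
$\kappa_{L+q}=\beta^{-q}\circ\kappa_L$ by (\ref{eq-beta}). Hence
\[
\beta^q\circ\Ad e^{ih}\circ\varphi_K=\varphi_0\circ F,\qquad
F(x\otimes y\otimes z)=z\otimes y\otimes x.
\]

Let $\mathcal B$ be a partition of the unit of $B$ into minimal projections.
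The flip $F$ fixes some summands of $B$ and exchanges the others in pairs of
equal size. Choose a permutation $\rho$ of $\mathcal B$ which moves summands as
$F$ does and has a single cycle on each fixed summand and on each exchanged
pair. Then $F^{-1}(\rho(b))$ is equivalent to $b$ for every $b\in\mathcal B.$
So there is a self-adjoint $h'\in B$ with $\|h'\|\le\pi$ and
$F(e^{ih'}be^{-ih'})=\rho(b)$ for all $b\in\mathcal B.$ For $0\le j\le q$ put
\[
\iota_j=\Ad e^{ijh/q}\circ\varphi_{\min\{j/m,K\}}\circ\Ad e^{ijh'/q}.
\]
Then $\iota_j(1)=f$ and $\beta^q(\iota_q(b))=\iota_0(\rho(b)).$ By
(\ref{eq-metric}),
\[
\|\iota_{j+1}(b)-\iota_j(b)\|\le\frac{\pi}{2m}+\frac{2\pi}{M}.
\]

{\em Step 5: the towers.} For $b\in\mathcal B$ and $0\le j<q$ let
$e_{b,j}=\beta^j(\iota_j(b)),$ and put $e_{b,q}=e_{\rho(b),0}.$ For each $j$
these nonzero projections have sum $\beta^j(f).$ Since $d(u,1)\le1/M,$
\[
\|\alpha(e_{b,j})-e_{b,j+1}\|\le\frac{\pi}{2m}+\frac{2\pi+1}{M}
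\le\frac{\pi}{2m}\left(1+\frac5K\right).
\]
Each cycle of $\rho$ gives a tower whose height is $q$ times the length of the
cycle, and this length is at least the size of a summand of $B.$ The
refinements of the two auxiliary towers together form a Rohlin partition with
the required error and heights.

It remains to locate it. Given $j<q,$ choose an integer $0\le t<K$ with
$tm\le j\le(t+1)m.$ Then $\iota_j(b)\in H^{W_t}.$ Both $W_t-j$ and $[1,L]$ are
contained in $W=[-M-m,\,L+M+m+1],$ so $e_{b,j}\in H^W$ by (\ref{eq-beta}).
Finally $|W|=L+2M+2m+2.$
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}. }
(1) Take $\ell=\lceil\log_\lambda k+c\rceil$ and write
$T^\ell=\sum_{i=0}^rk_iY_i$ as in Lemma~\ref{lem-arith}(1). There is a Rohlin
partition in $H^{[1,\ell]}$ with heights $k_i$ and
$[e_{i,j}]_{[1,\ell]}=Y_i.$ Since $Y_i$ commutes with $T,$
Proposition~\ref{prop-straight} gives the upper bound. For $k\ge c(T,\frac18)$
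the lower bound follows from Proposition~\ref{prop-low}, because
$\pi-\frac32>\frac\pi2.$ For the finitely many remaining $k$ it follows from
Lemma~\ref{lem-half}.

(2) By Proposition~\ref{prop-low} the lower limit is at least $\pi-12\eta$ for
every small $\eta>0.$ For the upper limit fix $K,$ and in
Lemma~\ref{lem-sharp} take
\[
m=\left\lceil\frac{\pi}{2\eps}\left(1+\frac5K\right)\right\rceil,\qquad
L=\lceil\log_\lambda k+(2K+1)c_0\rceil+\ell-2M.
\]
The hypotheses of the lemma hold eventually, since $m\to\infty$ and
$M=o(\log k).$ We obtain heights at least $k$ and error at most $\eps,$ so
\[
N_T(k,\eps)\le\log_\lambda k+2m+\ell+(2K+1)c_0+3.
\]
Here $\eps\ell\to0,$ so the upper limit is at most $\pi(1+5/K).$ Let
$K\to\infty.$
\qed

The same estimates apply when the heights are prescribed.

\begin{theorem}\label{heights}
Let $k_1,\dots,k_s\ge2$ be the heights of some Rohlin partition in $A_T$ with
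error less than $1.$ Let $\eps_n$ be the least error of a Rohlin partition in
$H^{[1,n]}$ with these heights. Then
\[
\frac\pi2\le\liminf_{n\to\infty}n\eps_n\le\limsup_{n\to\infty}n\eps_n\le C,
\]
where $C$ is independent of $T$ and of the heights. The hypothesis holds for
the pair $k,k+1,$ for every $k\ge2.$
\end{theorem}
\begin{proof}
Conjugating by a unitary close to $1,$ we may assume that the given partition
lies in some $H^I$ and still has error less than $1.$ Then $\alpha(e_{i,j})$
and $e_{i,j+1}$ are equivalent in $H^{I\cup(I-1)},$ which is the hypothesis of
Proposition~\ref{prop-straight}. Hence $\eps_n\le C/(n-|I|-c)$ for large $n.$
The lower bound is Lemma~\ref{lem-half}. The last assertion follows from
Lemma~\ref{lem-arith}(2) and Proposition~\ref{prop-straight}.
\end{proof}

\begin{remark}
The order $1/\eps$ in Theorem~\ref{stab} cannot be improved, since a smaller
order would give towers contradicting Lemma~\ref{lem-half}. We have not
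determined the exact constant for fixed $k.$ In that case the limit points of
$\eps N_T(k,\eps)$ as $\eps\to0$ lie in $[\pi/2,C],$ and by
Proposition~\ref{prop-low} they are at least $\pi-o(1)$ as $k\to\infty.$
Whether the limit exists, and whether it depends on $k$ or $T,$ is left open.
\end{remark}

\end{document}
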